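# A short proof that Tamarkin's construction is GRT₁-equivariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolgushev and Paljug proved that Tamarkin's construction of formality morphisms commutes with the action of the Grothendieck–Teichmüller group. We prove this using one change of coordinates and one triangular linear differential equation. The equivariance argument computes no cohomology, and it gives an exact identity before passing to homotopy classes. We also reprove that Tamarkin's map and the two actions are well defined.

## 1. Introduction

Tamarkin [T] (see also Hinich [H]) associates a formality morphism for the Hochschild cochains of a polynomial algebra to a quasi-isomorphism of operads $\mathsf{Ger}_\infty\to\mathsf{Braces}$. By Willwacher's work [W], the group $\mathsf{GRT}_1$ acts on the homotopy classes of both kinds of object, through automorphisms of $\mathsf{Ger}_\infty$. Willwacher stated that the construction is equivariant. Dolgushev and Paljug proved this for every graded affine space [DP, Theorem 3.3].

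An automorphism $\varphi$ of $\mathsf{Ger}_\infty$ turns each algebra $X$ into a new algebra $X^\varphi$. Strict morphisms remain morphisms, but $\infty$-morphisms need not. The difficulty is to correct an $\infty$-morphism while keeping control of its Lie part.

**Previous proofs.** The proof in [DP] lifts derivations of $\mathsf{Ger}_\infty$ to a two-coloured cylinder operad. It rests on Paljug's theorem [P, Theorem 4.3] that the two restriction maps between the derivation complexes are homotopic quasi-isomorphisms. A count of two-coloured trees then controls the Lie part. The lift restricts to the given derivation only up to coboundaries, so homotopy invariance is needed to finish.

Willwacher sketches a more economical argument in [W, version 4, Remark 10.1]. I know that sketch only through excerpts and through [DP, Remark 1.1], so I cannot compare it line by line with the proof below.

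A natural shortcut is to replace the $\infty$-morphism by strict maps out of a bar–cobar resolution. That route needs the theorem that bar–cobar is a resolution, together with a way of inverting quasi-isomorphisms.

**What is new.** Section 3 is a complete proof of equivariance from the definitions. It uses no coloured operad, resolution, homotopy transfer or obstruction theory, and it never uses that a map is a quasi-isomorphism. It also proves a stronger statement: the *set of all* morphisms produced by Tamarkin's construction is equivariant, with no homotopies involved.

Section 4 shows that the objects in the statement are well defined, so no result of [DP] or [P] is assumed. The cohomology computation in that section is Tamarkin's.

The proof combines two familiar ideas. The first is that homotopies of algebra structures correspond to $\infty$-isotopies; see [F], [DR, §5] and [DSV, Theorem 3]. The second is that an $\infty$-morphism with injective linear term becomes strict after a change of coordinates; see, for example, [V]. We prove what we need of both.

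## 2. Definitions and statement

### Homotopy algebras

The ground field $\mathbb K$ has characteristic zero. Let $\mathcal C=\mathsf{Ger}^\vee$ be the Koszul dual cooperad of the Gerstenhaber operad, and let $\mathcal S=\Lambda^2\mathsf{coCom}\subset\mathcal C$. We have $\mathcal C(0)=0$ and $\mathcal C(1)=\mathbb K$. For $n\ge1$, the space $\mathcal C(n)$ is finite-dimensional and lies in degrees $\ge 2-2n$. Its part of degree $2-2n$ is the line $\mathcal S(n)$. Put
$$
\mathcal P=\mathsf{Ger}_\infty=\operatorname{Cobar}(\mathcal C),\qquad 
\mathcal L=\Lambda\mathsf{Lie}_\infty=\operatorname{Cobar}(\mathcal S)\subset\mathcal P .
$$
The operad $\mathcal L$ has one generator $\ell_n$, of degree $3-2n$, in each arity $n\geq2$.

We use the usual coalgebra description of homotopy algebras [LV, §§10.1–10.2]. Write
$$
\mathcal C(X)=\bigoplus_{n\ge1}\mathcal C_n(X),\qquad \mathcal C_n(X)=\mathcal C(n)\otimes_{S_n}X^{\otimes n}.
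$$
A coalgebra map $F:\mathcal C(X)\to\mathcal C(Y)$ is determined by its components $F_n:\mathcal C_n(X)\to Y$, which may be chosen freely. The same holds for coderivations, including coderivations along a coalgebra map.

A $\mathcal P$-algebra structure $\rho:\mathcal P\to\operatorname{End}_X$ on a complex $(X,d)$ is the same as a square-zero degree-one coderivation $Q$ of $\mathcal C(X)$ with $Q_1=d$. The other components of $Q$ are the values of $\rho$ on generators.

An *$\infty$-morphism* $F:X\leadsto Y$ is a coalgebra map with $FQ_X=Q_YF$. It is *strict* if $F_n=0$ for $n\geq2$. Strict morphisms are the ordinary maps of $\mathcal P$-algebras. The *Lie part* $F_{\rm Lie}$ is the restriction $\mathcal S(X)\to\mathcal S(Y)$; it includes the linear term $F_1$.

An *isotopy* is a coalgebra endomorphism $G$ with $G_1=\mathrm{id}$. It is invertible because $G-1$ lowers arity.

For an endomorphism $\varphi$ of the dg operad $\mathcal P$, let $X^\varphi$ be $X$ with the structure $\rho\varphi$. Thus $(X^\varphi)^\psi=X^{\varphi\psi}$.

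Let $R=\mathbb K[t,dt]$, with differential $\delta=dt\,\partial_t$. A *homotopy* of operad maps $\mathcal P\to\mathcal O$ is a dg operad map $\mathcal P\to R\otimes\mathcal O$. A *homotopy* of $\infty$-morphisms is an $R$-linear coalgebra map intertwining $\delta+Q_X$ and $\delta+Q_Y$. Endpoints are obtained by setting $dt=0$ and $t=0,1$. Each component of every family below is polynomial in $t$. Homotopies of $\infty$-morphisms can be restricted to Lie parts and composed with $\infty$-morphisms.

### Tamarkin's map and the actions

Let $A=\mathbb K[x^1,\dots,x^m]$ be free graded commutative, with generators of arbitrary degrees. Let
$$V=A[\theta_1,\dots,\theta_m],\qquad |\theta_i|=1-|x^i|,$$
be the Gerstenhaber algebra of polyvector fields, and let $W=C^\bullet(A,A)$. The Hochschild–Kostant–Rosenberg embedding $I:V\to W$ induces an isomorphism of Gerstenhaber algebras $V\cong H(W)$.

The operad $\mathsf{Braces}$ acts on $W$ [KS]. A brace tree with $n$ labelled and $k$ neutral vertices has degree $k+1-n$, so
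$$
\mathsf{Braces}(n)\text{ lies in degrees }\ge 1-n. \tag{1}
$$

Call a quasi-isomorphism $\Psi:\mathcal P\to\mathsf{Braces}$ *normalized* if it sends the binary generators to the Gerstenhaber bracket and the symmetrized cup product. It makes $W$ into a $\mathcal P$-algebra $W_\Psi$. By (1), $\Psi(\ell_n)=0$ for $n\ge3$. Hence the $\mathcal L$-structure of $W_\Psi$ is the usual one.

Let $\operatorname{Der}'$ be the dg Lie algebra of derivations of $\mathcal P$ that send generators to decomposable elements, and put $\mathfrak g=H^0(\operatorname{Der}')$. By [W, Theorem 1.2], $\exp(\mathfrak g)\cong\mathsf{GRT}_1$. As in [DP], the theorem is stated for $\exp(\mathfrak g)$.

A composite of $k$ generators with $n$ inputs has $k\le n-1$, and its degree is at least $k+2-2n$. For $k\geq2$ this exceeds $|\ell_n|$. Therefore elements of $\operatorname{Der}'$ are nilpotent in each arity, and
$$
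\text{elements of }\operatorname{Der}'\text{ of degree }\le0\text{ vanish on }\mathcal L\text{ and on }\mathcal P(2). \tag{2}
$$
A degree-zero cocycle $D\in\operatorname{Der}'$ thus gives an automorphism $\varphi=e^D$ that is the identity on $\mathcal L$ and on $\mathcal P(2)$. Define
$$
\begin{aligned}
T(\Psi)&=\{F_{\rm Lie}\mid F:V\leadsto W_\Psi,\ F_1=I\},\\
T(\varphi)&=\{H_{\rm Lie}\mid H:V\leadsto V^\varphi,\ H_1=\mathrm{id}\}.
\end{aligned}
$$

Tamarkin's map $\mathfrak T$ goes from homotopy classes of normalized $\Psi$ to homotopy classes of $\Lambda\mathsf{Lie}_\infty$-morphisms $V\leadsto W$ with linear term $I$. It is given by
$$\mathfrak T[\Psi]=[U],\qquad U\in T(\Psi).$$
The element $g=\exp[D]$ acts on the right on its source and target by
$$
[\Psi]\cdot g=[\Psi e^D],\qquad [U]\cdot g=[U\circ u],\quad u\in T(e^D).
$$
These are the definitions of [DP]. Section 4 proves that the required choices exist and do not affect the result.

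**Theorem.** *For every normalized $\Psi$, every degree-zero cocycle $D\in\operatorname{Der}'$ and every $u\in T(e^D)$,*
$$
T(\Psi e^D)=\{U\circ u\mid U\in T(\Psi)\}. \tag{3}
$$
*In particular, $\mathfrak T([\Psi]\cdot g)=\mathfrak T[\Psi]\cdot g$ for all $g\in\exp(\mathfrak g)$.*

The last sentence is [DP, Theorem 3.3].

## 3. The proof

A *path* on a complex $X$ is a dg operad map $\gamma:\mathcal P\to R\otimes\operatorname{End}_X$. In coalgebra terms, it is a square-zero operator
$$
\delta+Q(t)+dt\,\xi(t)
$$
on $R\otimes\mathcal C(X)$. Here $Q(t)$ and $\xi(t)$ are coderivations of degrees $1$ and $0$, with $Q(t)_1=d$ and $\xi(t)_1=0$. Write $X_0$ and $X_1$ for the $\mathcal P$-algebras at the endpoints.

**Lemma 1.** *For every path $\gamma$ there is a unique family of isotopies $G(t)$ with*
$$\dot G=G\xi,\qquad G(0)=1.$$
*The isotopy $\operatorname{hol}(\gamma):=G(1)$ is an $\infty$-morphism $X_1\leadsto X_0$. Its Lie part depends only on $\gamma|_{\mathcal L}$, and is the identity if $\gamma|_{\mathcal L}$ has no $dt$ term.*

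*Proof.* Both $\dot G$ and $G\xi$ are coderivations along $G$, so the equation can be checked on components. There it reads
$$
G_n(t)=\int_0^t\big(G(s)\xi(s)\big)_n\,ds\qquad(n\ge2).
$$
Since $\xi$ lowers arity, the integrand involves only $G_1,\dots,G_{n-1}$. This recursion has a unique solution, which is polynomial in each arity.

The $dt$ term of the square-zero condition is $\dot Q=Q\xi-\xi Q$. Hence
$$
\frac{d}{dt}\big(GQG^{-1}\big)=G\big(\xi Q+\dot Q-Q\xi\big)G^{-1}=0,
$$
and so $G(1)Q(1)=Q(0)G(1)$.

Finally, the recursion restricts to $\mathcal S(X)$, where its only data are the $dt$ terms of the $\gamma(\ell_n)$. ∎

**Lemma 2.** *Let $\varphi$ be an endomorphism of $\mathcal P$ that is the identity on $\mathcal L$. Let $F:X\leadsto Y$ have injective linear term. Then there is an $\infty$-morphism $F^\varphi:X^\varphi\leadsto Y^\varphi$ with the same Lie part as $F$.*

*Proof.* Put $i=F_1$, and choose a graded linear map $r:Y\to X$ with $ri=\mathrm{id}$. Define isotopies $G(t)$ of $\mathcal C(Y)$ by
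$$
G_n(t)=t\,F_n\circ\mathcal C_n(r)\qquad(n\ge2).
$$
Then $G(0)=1$, and comparing components gives $F=G(1)\circ\mathcal C(i)$.

Let $\gamma$ be the path on $Y$ given by
$$
G^{-1}(\delta+Q_Y)\,G=\delta+G^{-1}Q_YG+dt\,G^{-1}\dot G .
$$
It has $Y_0=Y$ and $\operatorname{hol}(\gamma)=G(1)$. Hence $\mathcal C(i)=G(1)^{-1}F$ is a strict morphism $X\to Y_1$, and $F$ is the composite
$$
X\xrightarrow{\ i\ }Y_1\overset{\operatorname{hol}(\gamma)}{\leadsto}Y .
$$

Now precompose all structures with $\varphi$. The strict morphism $i$ remains a morphism, and $\gamma\varphi$ is a path with endpoints $Y^\varphi$ and $Y_1^\varphi$. Define $F^\varphi$ to be the composite
$$
X^\varphi\xrightarrow{\ i\ }Y_1^\varphi\overset{\operatorname{hol}(\gamma\varphi)}{\leadsto}Y^\varphi .
$$
The paths $\gamma\varphi$ and $\gamma$ agree on $\mathcal L$. By Lemma 1, the two composites have the same Lie part. ∎

**Proof of the Theorem.** Put $\varphi=e^D$, and write $u=H_{\rm Lie}$ for an isotopy $H:V\leadsto V^\varphi$. Let $U=F_{\rm Lie}\in T(\Psi)$. By Lemma 2, the morphism
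$$
F^\varphi\circ H:\ V\leadsto V^\varphi\leadsto (W_\Psi)^\varphi=W_{\Psi\varphi}
$$
has linear term $I$ and Lie part $U\circ u$. Thus $U\circ u\in T(\Psi\varphi)$, which already proves equivariance:
$$
\mathfrak T([\Psi]\cdot g)=[U\circ u]=\mathfrak T[\Psi]\cdot g .
$$

For the other inclusion in (3), let $F':V\leadsto W_{\Psi\varphi}$ have linear term $I$. Apply Lemma 2, with $\varphi^{-1}$, to $F'H^{-1}:V^\varphi\leadsto W_{\Psi\varphi}$. This gives $F'_{\rm Lie}\circ u^{-1}\in T(\Psi)$. ∎

## 4. The map and the actions are well defined

Nothing in this section was used to prove (3). It justifies the definitions in Section 2.

Put $\mathfrak h_n(X)=\operatorname{Hom}(\mathcal C_n(X),X)$, and view its elements as coderivations of arity $n$. Then $[\mathfrak h_k,\mathfrak h_n]\subset\mathfrak h_{k+n-1}$. Let $\alpha\in\mathfrak h_2(V)$ be the Gerstenhaber structure of $V$.

We use one textbook fact. *For a free graded commutative algebra $B$, the Harrison complex $B\otimes\mathsf{coLie}(B[1])$ has homology only in word length one, where it is the shifted module $\Omega^1_B$ of Kähler differentials.* See [L, 3.5.6 and 4.2.11]; the graded case differs only by Koszul signs. Indeed, the Harrison complex is the quotient of the Hochschild complex in positive length by shuffle products. The quotient map splits in characteristic zero, and by the Hochschild–Kostant–Rosenberg theorem every Hochschild class of length at least two is a sum of shuffle products.

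**Lemma 3** (Tamarkin; we follow [H, §5.4]). *The complex*
$$
\mathfrak h_1(V)\xrightarrow{[\alpha,-]}\mathfrak h_2(V)\xrightarrow{[\alpha,-]}\mathfrak h_3(V)\longrightarrow\cdots
$$
*is exact at $\mathfrak h_n(V)$ for every $n\ge2$.*

*Proof.* Write $\alpha=\mu+\beta$, where $\mu$ is the product and $\beta$ the bracket. We have
$$\mathcal C(V)=S^{\ge1}\big(\mathsf{coLie}(V[1])[1]\big)[-2].$$
Give bidegree $(p,q)$ to cochains defined on products of $p$ words with $p+q$ letters in all. This makes our complex a first-quadrant bicomplex, with vertical differential $[\mu,-]$ and horizontal differential $[\beta,-]$.

The vertical differential applies the Harrison differential to each of the $p$ words. Thus column $p$ is
$$\operatorname{Hom}_V\big(S^p_V(Z[1]),V[2]\big),$$
where $Z$ is the Harrison complex of $V$. As a free resolution of the free module $\Omega^1_V[1]$, the complex $Z$ is homotopy equivalent to that module. Symmetric powers in characteristic zero and $\operatorname{Hom}_V$ preserve homotopy equivalences. So column $p$ has cohomology only for $q=0$, where it consists of the graded symmetric $p$-derivations of $V$.

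It remains to compute $[\beta,-]$ on these. A $p$-derivation $f$ is determined by its values $f^{a_1\dots a_p}$ on the generators $z^a\in\{x^i,\theta_i\}$. The brackets $\{z^a,z^b\}$ are constants, which $f$ kills. Hence, with Koszul signs,
$$
[\beta,f]^{a_0\dots a_p}=\sum_j\pm\{z^{a_j},f^{a_0\dots\widehat{a_j}\dots a_p}\}.
$$
Since $\{x^i,-\}=\pm\partial/\partial\theta_i$ and $\{\theta_i,-\}=\pm\partial/\partial x^i$, this is the polynomial de Rham complex $\Omega^1_V\to\Omega^2_V\to\cdots$. It is exact for $p\geq2$ by the Poincaré lemma. ∎

**Lemma 4.** *Let $X$ be a $\mathcal P$-algebra, and let $i:V\to X$ be a chain map inducing an isomorphism of Gerstenhaber algebras $V\cong H(X)$. Then there is an $\infty$-morphism $V\leadsto X$ with linear term $i$, and any two are homotopic.*

*Proof.* Use $i$ to split the complex as $X=V\oplus N$, with $N$ contractible. Extension by zero embeds $\mathfrak h_n(V)$ in $\mathfrak h_n(X)$. This embedding preserves brackets and identifies $\mathfrak h_n(V)$ with the cohomology of $[d,-]$. The coderivation $d+\alpha$ describes the product algebra $V\times N$, in which $N$ has no operations except $d$.

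*Existence.* We conjugate the structure $Q$ of $X$ to $d+\alpha$ by an isotopy. Suppose that for some $n\ge2$,
$$
Q=d+\alpha+E+(\text{arities}>n),\qquad E\in\mathfrak h_n(X).
$$
The arity-$n$ part of $Q^2=0$ gives $[d,E]=0$. So $E=\bar E+[d,\zeta]$, with $\bar E\in\mathfrak h_n(V)$ and $\zeta\in\mathfrak h_n(X)$.

If $n=2$, then $\bar E=0$ by the hypothesis on $i$, and we put $\eta=0$. If $n\geq3$, the arity-$(n+1)$ part of $Q^2=0$ is $[\alpha,E]+[d,Q_{n+1}]=0$. Thus $[\alpha,\bar E]=0$, and Lemma 3 gives $\bar E=[\alpha,\eta]$ with $\eta\in\mathfrak h_{n-1}(V)$.

In both cases $\eta+\zeta$ has degree zero and no linear component, and $[Q,\eta+\zeta]=E+(\text{arities}>n)$. Therefore
$$
e^{\eta+\zeta}\,Q\,e^{-\eta-\zeta}=d+\alpha+(\text{arities}>n).
$$
The product of these isotopies over $n=2,3,\dots$ stabilizes in each arity. We may therefore assume $X=V\times N$, and then the inclusion of $V$ is the required morphism.

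*Uniqueness.* An $\infty$-morphism $V\leadsto V\times N$ with linear term $i$ is given by a pair $(G,k)$. Here $G$ is an isotopy commuting with $\alpha$, and $k:(\mathcal C(V),\alpha)\to(N,d)$ is a chain map.

The coderivation $\log G$ commutes with $\alpha$ and has no linear component. Lemma 3, applied in each arity, gives $\log G=[\alpha,\sigma]$ for a coderivation $\sigma$ of degree $-1$. Since $N$ is contractible, $k=d\kappa+\kappa\alpha$ for some $\kappa$. Consider the pair
$$
\big(\exp(t\log G+dt\,\sigma),\ \ tk+dt\,\kappa\big).
$$
The exponent equals $[\delta+\alpha,t\sigma]$, so it commutes with $\delta+\alpha$. The exponential is finite in each arity, because $\log G$ lowers arity and $dt^2=0$. The second entry is the boundary of $t\kappa$, so it is a chain map. The pair is thus a homotopy from the inclusion $(1,0)$ to $(G,k)$. ∎

**Proposition 5.** *The formulas of Section 2 define a map $\mathfrak T$ and two right actions of $\exp(\mathfrak g)$.*

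*Proof.* *Choice of $U$ and $u$.* Apply Lemma 4 to $W_\Psi$ and to $V^{e^D}$. The sets $T(\Psi)$ and $T(e^D)$ are then nonempty, and each lies in a single homotopy class.

*Choice of $\Psi$.* Let $h:\mathcal P\to R\otimes\mathsf{Braces}$ be a homotopy from $\Psi_0$ to $\Psi_1$. The coefficient of $dt$ in $h(\ell_n)$ has degree $2-2n<1-n$, so it vanishes by (1). Lemma 1, applied to the induced path on $W$, gives an isotopy $W_{\Psi_1}\leadsto W_{\Psi_0}$ whose Lie part is the identity. Hence $T(\Psi_0)=T(\Psi_1)$. Also, $he^D$ is a homotopy from $\Psi_0e^D$ to $\Psi_1e^D$.

*Choice of $D$.* Let $D'=D+[\partial,B]$, where $\partial$ is the differential of $\mathcal P$ and $B\in\operatorname{Der}'$ has degree $-1$. Then
$$\exp\big(D+[\delta+\partial,tB]\big):\mathcal P\to R\otimes\mathcal P$$
is a homotopy from $e^D$ to $e^{D'}$. It is constant on $\mathcal L$ by (2). Composing it with $\Psi$ gives $[\Psi e^D]=[\Psi e^{D'}]$. Composing it with the structure map of $V$ and applying Lemma 1 gives $T(e^D)=T(e^{D'})$.

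*Group law.* Put $\varphi=e^{D_1}$ and $\psi=e^{D_2}$. Then $\varphi\psi$ is the exponential of the Campbell–Hausdorff series of $D_1$ and $D_2$. This gives the action law on the source.

For the target, take isotopies $H:V\leadsto V^\varphi$ and $H'\colon V\leadsto V^\psi$, with Lie parts $u$ and $u'$. By Lemma 2, the morphism $H^\psi H':V\leadsto V^{\varphi\psi}$ has Lie part $uu'$. So $uu'\in T(\varphi\psi)$, and clearly $1\in T(1)$. This gives the action law on the target. ∎

## 5. Two remarks

**Drinfeld associators.** The version for associators [DP, Corollary 4.1] follows formally, as it does there. In the homotopy category of dg operads, the class attached to an associator $\Phi$ is the composite
$$
\Psi_\Phi:\ \mathcal P\xrightarrow{\ j\ }C_{-\bullet}(\mathsf{PaCD})\xrightarrow{\ I_\Phi^{-1}\ }C_{-\bullet}(\mathsf{PaB})\longrightarrow\mathsf{Braces}.
$$
The outer arrows are fixed isomorphisms, and $I_{g\Phi}=gI_\Phi$ for $g\in\mathsf{GRT}_1$. Hence $\Psi_{g\Phi}=\Psi_\Phi\circ(j^{-1}gj)^{-1}$. The element $j^{-1}gj$ is the image of $g$ under Willwacher's isomorphism, and the inverse converts a right action into a left action. By the Theorem, $\Phi\mapsto\mathfrak T[\Psi_\Phi]$ is $\mathsf{GRT}_1$-equivariant.

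**Generality of Lemma 2.** Lemmas 1 and 2 hold, with the same proofs, for any inclusion $\mathcal S\subset\mathcal C$ of graded cooperads that are finite-dimensional in each arity, zero in arity $0$ and $\mathbb K$ in arity $1$. The injectivity hypothesis can also be dropped: apply Lemma 2 to the graph $(\mathrm{id},F):X\leadsto X\times Y$, then compose with the strict projection to $Y^\varphi$.
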